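\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}\newcommand{\D}{\mathcal D}\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}\newcommand{\G}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\I}{\mathcal I}\newcommand{\J}{\mathcal J}\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\M}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\T}{\mathbb T}\newcommand{\sQ}{\mathsf Q}
\newcommand{\ls}{\lesssim}\newcommand{\na}{\nabla}
\newcommand{\osc}{\operatorname{osc}}\newcommand{\diag}{\operatorname{diag}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}

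\title{Linear CIP-FEM for the Helmholtz Equation on Unstructured Meshes:\\ Pollution Error of Arbitrarily High Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Computations have long indicated that the pollution error of the linear continuous interior penalty finite element method (CIP-FEM) for the Helmholtz equation can be reduced by tuning the penalty parameters. It is proved here that it can be reduced to any prescribed order, on every quasi-uniform simplicial mesh, in two and in three dimensions. The medium is smooth and is truncated by a perfectly matched layer (PML). If the medium is nontrapping, then for each $M$ there are uniformly bounded penalty parameters, independent of the source, for which the error in the energy norm is at most $C_1kh+C_2k(kh)^M$ whenever $k(kh)^M$ is small. The classical preasymptotic estimate is the case $M=2$. Consequently $O(k^{d+\varepsilon})$ unknowns suffice, in place of $O(k^{3d/2})$, with no change of the approximation space or of the stencil. Trapping media with a polynomially bounded solution operator are also covered.
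\end{abstract}

\section{Introduction}
This paper concerns the numerical solution, for large $k$, of the scattering problem
\begin{align}
-\Delta u-k^2nu&=f\qquad\text{in }\R^d,\label{helm}\\
\partial_ru-\mathrm iku&=o(r^{(1-d)/2})\qquad\text{as }r=|x|\to\infty.\label{somm}
\end{align}
Here $d=2$ or $3$, the coefficient $n$ is smooth and positive, and $f$ and $n-1$ are supported in a ball $\Omega$. The condition \eqref{somm} is replaced by a PML \cite{Ber,CM}, and the solution $\hat u$ of the truncated problem is approximated by a continuous piecewise linear function $u_h$ on a mesh of size $h$.

For $n\equiv1$, Li and Wu \cite{LW} proved that the FEM and the CIP-FEM satisfy
\begin{equation}\label{old}
\en{\hat u-u_h}\le C(kh+k^3h^2)\|f\|\qquad\text{if $k^3h^2$ is small},
\end{equation}
where $\en v^2=\|\na v\|^2+k^2\|v\|^2$. Bounds of this type go back to Ihlenburg and Babu\v ska \cite{IB} in one dimension and to Wu \cite{Wu} for the impedance boundary condition. They are now available for higher degrees and general scatterers \cite{ZW,DW,GS}, and for Cartesian layers \cite{WZ,WD,LWY,Gal}. The pollution term $k^3h^2$ calls for about $k^{3d/2}$ unknowns, whereas $k^d$ are enough to represent the solution. This cost can be avoided by changing the approximation space, as in the $hp$-FEM \cite{MS} and in multiscale methods \cite{Pet}, at the price of a stencil that grows with $k$.

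The CIP-FEM \cite{DD} keeps the linear space and adds the term
\begin{equation}\label{J}
J(u,v)=\sum_e\gamma_eh_e\int_e[\partial_nu][\partial_nv],
\end{equation}
with one free number $\gamma_e$ for each interior face $e$. Its main attraction for wave problems is the observation, made in \cite{Wu,ZW,LW} among others, that a good choice of $\gamma_e$ removes most of the pollution. This has been proved on equidistant grids in one dimension \cite{BWZ}. For $d\ge2$ the parameters are obtained from dispersion analysis on periodic meshes \cite{ZhW} or from numerical optimization on general ones \cite{LLY}, and none of the published error estimates that we know of improves on \eqref{old} for any choice of them. There are also reasons for doubt. Babu\v ska and Sauter \cite{BS} showed that a translation invariant nine-point scheme cannot be free of pollution. An unstructured mesh has no dispersion relation to be corrected, and it scatters waves between all pairs of directions.

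Our purpose is to show that tuning is nevertheless possible on every quasi-uniform mesh, and to every order. For a nontrapping medium and any $M\ge2$, we construct bounded parameters $\gamma_e\in\C$ such that
\begin{equation}\label{new}
\en{\hat u-u_h}\le C_M\big(kh+k(kh)^M\big)\|f\|\qquad\text{if $k(kh)^M$ is small}.
\end{equation}
The mesh is given and is not modified, and $f$ is any function in $L^2$. The precise statement, which includes trapping media, is Theorem \ref{main}. It is an existence theorem: its constants come from compactness arguments and are not explicit.

The key idea is to use the penalty on a few faces only, but close to resonance. We show that a small cluster of penalized faces can be made to act as an arbitrary point quadrupole of arbitrary strength, whatever the mesh looks like. Coupling such clusters produces any small symmetric bilinear form in the derivatives of order at least two at a point. We place one such device in each cell of a coarse grid. A unique continuation argument and a contraction then fix all the devices at once, so that they cancel the error of an elliptic projection on smooth functions.

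Several ingredients are borrowed. The renormalized point scatterers are in the spirit of \cite{Fol,AGHH}, and building complicated responses from iterated limits of simple ones follows Camar-Eddine and Seppecher \cite{CS}. The elliptic projection argument comes from \cite{Wu,ZW}, the addition of a smoothing operator to make the form coercive from \cite{GS}, and localization by coarse averages from \cite{MP}.

Section \ref{s2} introduces the truncated problem, the method and two preliminary estimates. Section \ref{s3} determines what the penalty can do in a single cell. In Section \ref{s4} the parameters are chosen and \eqref{new} is proved.

All pairings are bilinear: $(u,v)=\int u\cdot v$. We write $\|\cdot\|_G$ for the $L^2(G)$ norm, omitting $G$ when it is the whole domain, and $\B(x,r)$ for a ball, with $\B(r)=\B(0,r)$. The notation $X\ls Y$ means $X\le CY$. Constants may depend on the coefficients, the radii, the mesh regularity, $M$ and the constants in \eqref{rho}, but never on $k$, $h$, $f$ or the particular mesh.

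\section{PML and preliminaries}\label{s2}
\subsection{The truncated PML problem}
Let $\Omega=\B(R)$ and $\D=\B(\hat R)$ with $\hat R>R$. Let $\sigma(r)$ be smooth, nondecreasing, zero for $r\le R$ and positive for $r>R$. Put $\alpha=1+\mathrm i\sigma$, $\beta=r^{-1}\int_0^r\alpha$, $\Pi=xx^T/r^2$ and
\[
A=\alpha\beta^{d-1}\big(\alpha^{-2}\Pi+\beta^{-2}(I-\Pi)\big),\qquad B=n\alpha\beta^{d-1}.
\]
These coefficients are smooth, $A=A^T$, $A=I$ on $\overline\Omega$, and $B\neq0$. Since $0\le\Im\beta\le\sigma$, the matrix $\Re A$ is positive definite. Outside $\overline\Omega$, so is $-\Im(B^{-1}A)$. The truncated problem is to find $\hat u\in H^1_0(\D)$ with
\begin{equation}\label{pml}
a(\hat u,v):=(A\na\hat u,\na v)-k^2(B\hat u,v)=(f,v)\qquad\forall v\in H_0^1(\D).
\end{equation}
Write $\cL=-\na\cdot A\na-k^2B$ and $\cR=\cL^{-1}$. We assume that \eqref{pml} is uniquely solvable and that, with fixed $C_\rho$ and $p_0$,
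\begin{equation}\label{rho}
\rho:=1+k^2\|\cR\|_{L^2(\D)\to L^2(\D)}\le C_\rho k^{p_0}.
\end{equation}
For large $k$, the norm of $\cR$ is bounded by a constant times that of the cutoff solution operator of \eqref{helm}--\eqref{somm} \cite{GLS}. Hence $\rho\ls k$ for nontrapping media, in particular for $n\equiv1$. For any smooth medium, \eqref{rho} holds for all large $k$ outside a set of arbitrarily small measure \cite{LSW}. In these cases $u-\hat u$ is exponentially small in $\Omega$ \cite{GLS}.

Fix $\lambda=1+\max|B|$ and let $\cR_+=(\cL+\lambda k^2)^{-1}$. Then
\begin{equation}\label{res}
\cR=\cR_++\lambda k^2\cR_+\cR=\cR_++\lambda k^2\cR\cR_+ ,
\end{equation}
and coercivity and elliptic regularity give
\begin{equation}\label{reg}
k\en{\cR_+g}+\|\cR_+g\|_{H^2}\ls\|g\|,\qquad k\en{\cR g}+\|\cR g\|_{H^2}\ls\rho\|g\|.
\end{equation}
The following splitting is of the kind used in \cite{MS,CN}. Let $\D_\delta=\{x\in\D:|x|>R+\delta\}$.

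\begin{lemma}\label{split}
Let $l\ge2$ and $\delta>0$. For $g\in L^2(\D)$ we have $\cR g=u_1+u_2$ with
\[
\|u_1\|_{H^2(\D)}+\|u_2\|_{H^2(\D_\delta)}\le C_{l,\delta}\|g\|,\qquad \|u_2\|_{H^l(\D)}\le C_l\,\rho k^{l-2}\|g\|.
\]
\end{lemma}
\begin{proof}
Let $w=\cR g$ and $u_2=(\lambda k^2\cR_+)^lw$. By \eqref{res}, $u_1=\sum_{i<l}(\lambda k^2\cR_+)^i\cR_+g$. The bounds on $\D$ follow from \eqref{reg} and higher elliptic regularity.

It remains to bound $\|w\|_{H^2(\D_\delta)}$. Let $\chi$ be a real cutoff vanishing on $\B(R+\delta/4)$. Test the equation with $(\mathrm i-\epsilon)B^{-1}\chi^2\bar w$, where $\epsilon>0$ is small, and take real parts. Since $-\Im(B^{-1}A)>0$ on the support of $\chi$,
\[
\|\chi\na w\|^2+k^2\|\chi w\|^2\le C\|g\|\|\chi w\|+C\|\chi\na w\|\|w\|_{\operatorname{supp}\chi}.
\]
Thus $k^2\|\chi w\|\le C\|g\|+Ck\|w\|_{\operatorname{supp}\chi}$. Iterating with nested cutoffs and using \eqref{rho}, we get $k^2\|w\|_{\D_{\delta/2}}\le C\|g\|$. Local $H^2$ regularity finishes the proof.
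\end{proof}

\subsection{CIP-FEM}
Fix $\varrho>0$. A \emph{mesh of size $h$} is a conforming simplicial mesh each of whose elements has diameter at most $h$ and contains a ball of radius $\varrho h$. Let $\M_h$ be such a mesh of $\D$. The elements that touch $\partial\D$ may be curved, with element maps as in \cite[Assumption 5.2]{MS}; all others are straight. Let $V_h\subset H_0^1(\D)$ be the linear finite element space and $I_h$ the nodal interpolant. With $\chi_\partial$ the indicator of the union of the boundary elements, put $\mathsf Dv=(D^2v,\chi_\partial\na v)$. On each element $K$,
\begin{equation}\label{interp}
\|v-I_hv\|_K+h\|\na(v-I_hv)\|_K\ls h^2\|\mathsf Dv\|_K.
\end{equation}
In \eqref{J}, $h_e$ is the diameter of $e$ and $[\partial_nv]$ is the jump of the normal derivative. The CIP-FEM is to find $u_h\in V_h$ with
\begin{equation}\label{cip}
a(u_h,v)+J(u_h,v)=(f,v)\qquad\forall v\in V_h.
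\end{equation}

\subsection{An interior estimate for the jumps}
We say that a finite element function $z$ \emph{solves $-\Delta_hz=g$ in a ball} if $(\na z,\na v)=(g,v)$ for all finite element functions $v$ supported in that ball. We use the interior estimate of Schatz and Wahlbin \cite[Theorem 1.2]{SW} in the following form. Let $\B_1\Subset\B_2$ be fixed balls, $w\in C^2(\overline{\B_2})$ and $-\Delta_hz=-\Delta w$ in $\B_2$. Then, for small $h$,
\begin{equation}\label{sw}
\|w-z\|_{W^{1,\infty}(\B_1)}\ls h\|w\|_{C^2(\B_2)}+\|w-z\|_{\B_2}.
\end{equation}
Let $G_0$ denote the fundamental solution of $-\Delta$.

\begin{lemma}\label{interior}
Let $-\Delta_hz=g$ in $\B(1)$ with $h$ small, and let $Z=\|z\|_{\B(1)}+\|g\|_{C^1(\B(1))}$. There is a solution $w$ of $-\Delta w=g$ in $\B(\frac12)$ with
\[
\|w\|_{C^{2,1/2}(\B(1/3))}\ls Z,\qquad\|w-z\|_{W^{1,\infty}(\B(1/4))}\ls hZ.
\]
\end{lemma}
\begin{proof}
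Applying \eqref{sw} to the Newton potential of an extension of $g$ gives $\|z\|_{W^{1,\infty}(\B(3/4))}\ls Z$. Take $\chi\in C_c^\infty(\B(\frac23))$ equal to $1$ on $\B(\frac12)$, and set $w=G_0*(\chi g-2\na\chi\cdot\na z-z\Delta\chi)$. The first bound is a Schauder estimate. For $F\in L^2(\B(\frac12))$ and $\psi=\chi\,(G_0*F)$,
\[
(z-w,F)=(\na z,\na\psi)-(g,\psi)=(\na z,\na(\psi-I_h\psi))-(g,\psi-I_h\psi).
\]
Hence $\|z-w\|_{\B(1/2)}\ls hZ$, and \eqref{sw} gives the second bound.
\end{proof}

Affine functions solve $-\Delta_hz=0$ and have no jumps. So, by scaling, if $-\Delta_hz=g$ in $\B(x,r)$ and $h/r$ is small, then every face $e\subset\B(x,r/8)$ satisfies
\begin{equation}\label{jump}
h^{-1}|[\partial_nz]_e|\ls r^{-2-d/2}\inf_{p\text{ affine}}\|z-p\|_{\B(x,r)}+\sup_{\B(x,r)}\big(|g|+r|\na g|\big).
\end{equation}

\section{Analysis of the penalty in a single cell}\label{s3}
No wave number appears in this section. Let $\cO=\B(\frac14)$ and $\cO'=\B(\frac18)$, and consider a mesh of straight elements of size $h$ that covers $\overline\cO$. Let $V^0$ consist of the finite element functions supported in $\overline\cO$. Let $b$ be a symmetric bilinear form on $H^1(\cO)$ with
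\begin{equation}\label{eps0}
|b(u,v)-(\na u,\na v)_\cO|\le\epsilon_0\|u\|_{H^1(\cO)}\|v\|_{H^1(\cO)}.
\end{equation}

Suppose that $\gamma_e\ne0$ exactly on a set $\F$ of faces in $\cO'$. Put $j_ev=h^{-1}[\partial_nv]_e$, $j=(j_e)_{e\in\F}$ and $\Gamma=\diag(\gamma_eh^2h_e|e|)$, so that $J(z,z')=\Gamma jz\cdot jz'$. Define $w_e\in V^0$ by $b(w_e,v)=j_ev$ for all $v\in V^0$, and set
\begin{equation}\label{T}
G=(j_{e}w_{e'})_{e,e'\in\F},\qquad T=(\Gamma^{-1}+G)^{-1},\qquad t(z,z')=Tjz\cdot jz'.
\end{equation}
The symmetric form $t$ describes how the penalized faces respond to an incident field $z$.

Fix $m\ge2$, put $s=m+3$, and let $\J u=(\partial^\kappa u(0))_{2\le|\kappa|\le m}$. Choose real linear functionals $\ell_1,\dots,\ell_{n_0}$ of $\J u$ such that the forms $\ell_i^{\otimes2}=\ell_i\otimes\ell_i$ are a basis of the symmetric bilinear forms in $\J u,\J u'$. We identify $\tau\in\C^{n_0}$ with the form $\sum_i\tau_i\ell_i^{\otimes2}$ and put $|\tau|=\max|\tau_i|$.

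A \emph{Galerkin pair} $(u,z)$ consists of $u\in H^s(\cO)$ and a finite element function $z$ with $b(u-z,v)=0$ for all $v\in V^0$. Given $\eta>0$, let
\[
[u,z]=\|D^2u\|_{H^{s-2}(\cO)}+\eta^{-1}\|u-z\|_{H^1(\cO)}.
\]

\begin{theorem}\label{cell}
Let $0<\eta<1$. For every sufficiently small $\tau_0>0$ there are $h_0$ and $C_*$ with the following property. Each mesh of size $h\le h_0$ has a set $\F$ of at most $C_*$ faces, with parameters $0<|\gamma_e(\tau)|\le C_*$ holomorphic on $|\tau|\le\tau_0$, such that $T$ exists, $\|T\|\le C_*$, and
\begin{equation}\label{response}
|t(z,z')-\tau(u,u')|\le C\eta\tau_0\,[u,z]\,[u',z']
\end{equation}
for all Galerkin pairs. This holds whenever $\epsilon_0$ is below a threshold that depends only on $m,\varrho,\eta,\tau_0$ and $h$. The constant $C$ depends only on $m$.
\end{theorem}

\subsection{Networks of point quadrupoles}
We begin with a continuous model. Let $\G$ be the Dirichlet Green function of $-\Delta$ in $\cO$, and $X=H^s(\cO')$. A \emph{quadrupole} at $x\in\cO'$ is a functional $\Lambda u=Y:D^2u(x)$ with $Y$ real and symmetric. A \emph{network} is a finite family of quadrupoles $\Lambda_i$ at distinct points, together with numbers $\zeta_i\in\C$, such that the matrix
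\begin{equation}\label{net}
\mathsf N_{ii}=\zeta_i,\qquad\mathsf N_{ii'}=(\Lambda_i\otimes\Lambda_{i'})\G\quad(i\ne i')
\end{equation}
is invertible. Its \emph{response} is the bilinear form $\T=\sum(\mathsf N^{-1})_{ii'}\Lambda_i\otimes\Lambda_{i'}$ on $X$.

\begin{lemma}\label{network}
For $\eta>0$ and all sufficiently small $\tau_0$, there is a family of networks with $\|\T-\tau\|\le\eta\tau_0$ for $|\tau|\le\tau_0$. Its quadrupoles do not depend on $\tau$, and the $\zeta_i$ are holomorphic in $\tau$.
\end{lemma}
\begin{proof}
\emph{Unions.} Consider networks that lie in disjoint closed balls in $\cO'$ and have responses $\T_i:X\to X^*$. Let $\chi_i$ be cutoffs with disjoint supports, equal to one near these balls. For $i\ne i'$ let $\mathbb G_{ii'}:X^*\to X$ have the smooth kernel $\chi_i(x)\G(x,y)\chi_{i'}(y)$, and let $\mathbb G_{ii}=0$. Put $\T_\oplus=\bigoplus\T_i$. By \eqref{net}, the union is a network if and only if $I+\mathbb G\T_\oplus$ is invertible, and its response is then the sum of the blocks of $\T_\oplus(I+\mathbb G\T_\oplus)^{-1}$. This expression is continuous in the $\T_i$. If $\T_i=t_iL_i^{\otimes2}$, with $t_i\neq0$ and $L_i$ supported in the $i$th ball, it equals
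\begin{equation}\label{union}
\sum_{i,i'}\big(\diag(1/t_i)+g\big)^{-1}_{ii'}\,L_i\otimes L_{i'},
\end{equation}
where $g_{ii}=0$ and $g_{ii'}=(L_i\otimes L_{i'})\G$.

\emph{Attainable functionals.} Let $P$ be a real polynomial all of whose terms have degree between $2$ and $m$, and let $P_xu=P(\partial)u(x)$. Call $P$ \emph{attainable} if the following holds for every $x\in\cO'$, $\epsilon>0$ and compact $E\subset\C\setminus\{0\}$: there are quadrupoles in $\B(x,\epsilon)$ and functions $\zeta_i(t)$, holomorphic near $E$, whose response is within $\epsilon$ of $tP_x^{\otimes2}$ for all $t\in E$. The attainable polynomials form a closed set, invariant under nonzero real multiples. Quadratic forms are attainable, by one quadrupole with $\zeta=1/t$. We claim that every $P$ is attainable.

Let $L_1,L_2$ be given by attainable polynomials at two distinct points, and suppose that $g=(L_1\otimes L_2)\G$ satisfies $|g|>\max_E|t|^{-1}$. Choose $1/t_1=1/t-g$ and $1/t_2=-g$. Since
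\[
\begin{pmatrix}1/t-g&g\\g&-g\end{pmatrix}^{-1}=\begin{pmatrix}t&t\\t&t-1/g\end{pmatrix},
\]
formula \eqref{union} shows that unions of two networks approximate
\begin{equation}\label{pair}
t(L_1+L_2)^{\otimes2}-g^{-1}L_2^{\otimes2}
\end{equation}
arbitrarily well, uniformly on $E$.

To make $g$ large we let the points merge. If $P$ is homogeneous and $P(\partial)G_0$ vanishes away from the origin, then $|\xi|^2$ divides $P$, as the Fourier transform shows. Also $|\xi|^2$ is irreducible over $\R$. Suppose that the leading homogeneous parts of $P$ and $P'$ are not divisible by $|\xi|^2$. Since $\G-G_0$ is smooth, it follows by homogeneity and analyticity that
\begin{equation}\label{blow}
|(P_{x+\epsilon\omega}\otimes P'_x)\G|\to\infty\qquad(\epsilon\to0)
\end{equation}
for a dense set of unit vectors $\omega$. We use this in two ways.

First, let $P$ be an attainable monomial of degree less than $m$. Take $L_1=\epsilon^{-1}P_{x+\epsilon\omega}$ and $L_2=-\epsilon^{-1}P_x$. By \eqref{pair} and \eqref{blow}, $(\omega\cdot\xi)P$ is attainable for a dense set of $\omega$, and hence for all $\omega$. By induction, all monomials are attainable.

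Second, take $L_1=P_{x+\epsilon\omega}$ and $L_2=P'_x$. We find that $P+P'$ is attainable if $P$ and $P'$ are attainable and their leading parts are not divisible by $|\xi|^2$. Adding monomials one at a time, we attain all polynomials outside a finite union of proper subspaces. The claim follows by closure.

\emph{Conclusion.} Translate each $\ell_i$ to two points near the origin, all $2n_0$ points being distinct. This gives functionals $\ell_i^\pm$, and we can arrange that $\|(\ell_i^\pm)^{\otimes2}-\ell_i^{\otimes2}\|\le\eta/(15n_0)$. Give them the strengths $t_i^+=2\tau_0+\tau_i$ and $t_i^-=-2\tau_0$, which stay away from zero. Then \eqref{union} differs from $\tau$ by at most $\eta\tau_0/3+C_\eta\tau_0^2$. For small $\tau_0$, it remains to replace each $t_i^\pm(\ell_i^\pm)^{\otimes2}$ by a sufficiently accurate network.
\end{proof}

\subsection{The Green matrix of the jumps}
The next two lemmas allow a cluster of faces to resonate in one prescribed mode. Consider a mesh of size one of the whole of $\R^d$. Let $\mathcal V$ be the Hilbert space of real finite element functions with finite Dirichlet integral, modulo constants. Let $w_e\in\mathcal V$ represent $j_e$, and put $G^\infty_{ee'}=j_ew_{e'}=(\na w_e,\na w_{e'})$.

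\begin{lemma}\label{connected}
The graph on the faces in which $e$ and $e'$ are adjacent when $G^\infty_{ee'}\ne0$ is connected.
\end{lemma}
\begin{proof}
Otherwise the faces can be colored red and blue, with both colors used, so that $G_{ee'}^\infty=0$ for faces of different colors. An element of $\mathcal V$ with no jumps is constant, so the $w_e$ span a dense subspace. Hence $\mathcal V$ is the orthogonal sum of a space of functions that jump only on red faces and a space of functions that jump only on blue faces.

Decompose the hat function $\varphi_x$ of a vertex $x$ accordingly. Each of the two parts jumps only where $\varphi_x$ does. It is therefore affine, and hence constant, on the connected complement of the star of $x$. So it is a multiple of $\varphi_x$ modulo constants. By orthogonality one of the parts vanishes. This assigns a color to each vertex, in such a way that $j_e\varphi_x\neq0$ only if $e$ and $x$ have the same color.

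Let $e=K\cap K'$. Because $j_e$ annihilates affine functions, the numbers $j_e\varphi_x$ are the coefficients of an affine dependence among the $d+2$ vertices of $K\cup K'$. They are nonzero at the two vertices opposite $e$. Thus these two vertices have the color of $e$, and each lies in the affine hull of the other one and of the vertices of $e$ of that color. It follows that the red vertices of $K$ and those of $K'$ have the same affine hull, and likewise the blue ones.

These two hulls are then the same for all elements. Both are nonempty, so both are proper subspaces. But the vertices of a mesh of size one cannot all lie in two proper affine subspaces.
\end{proof}

\begin{lemma}\label{simple}
Let $G$ be a finite real symmetric matrix with connected graph. For a dense set of real vectors $c$ with nonzero entries, the matrix $G[c]:=G-\diag\big((Gc)_e/c_e\big)$ has kernel $\R c$.
\end{lemma}
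\begin{proof}
Clearly $G[c]c=0$. The matrix $-\diag(c)G[c]\diag(c)$ is the graph Laplacian with weights $G_{ee'}c_ec_{e'}$. By Kirchhoff's matrix-tree theorem, its principal minors of order one less than its size are equal to
\[
\sum_{\text{spanning trees}}\ \prod_{\{e,e'\}\text{ in the tree}}G_{ee'}\ \prod_ec_e^{\deg e},
\]
where $\deg e$ is the degree in the tree. It suffices to show that this polynomial is not zero.

Number the indices so that each, after the first, is adjacent to an earlier one. Among the spanning trees, maximize the degree of the first index, then that of the second, and so on. At the $i$th step the edges forced so far form a tree containing the $i$th index. The maximum is reached only by joining that index to all its neighbors outside this tree. The resulting degree sequence therefore belongs to exactly one spanning tree, and its monomial does not cancel.
\end{proof}

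\subsection{Proof of Theorem \ref{cell}}
Fix the network of Lemma \ref{network}, with points $x_i$ and matrices $Y_i$. In Steps 1--4 we take $\epsilon_0=0$. It is enough to show that every sequence of meshes with $h\to0$ has a subsequence along which the assertion holds with one constant $C_*$. We pass to subsequences without further comment.

\textbf{Step 1: the Green matrix near $x_i$.} The meshes dilated by $h^{-1}$ about $x_i$ converge to a mesh of $\R^d$, with combinatorics eventually constant on bounded sets. So each face $e$ of this limit mesh determines a face of the given mesh for small $h$. The functions $h^dw_e(x_i+h\,\cdot)$ represent the jumps on the dilated meshes and have bounded Dirichlet integrals. Any limit of them lies in $\mathcal V$ and represents $j_e$ on compactly supported functions. These are dense in $\mathcal V$, as one sees by applying a local $H^1$-stable projection to $C_c^\infty$ approximations. Hence, for faces of the same limit mesh,
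\begin{equation}\label{near}
h^{d+2}G_{ee'}\to G^\infty_{ee'}.
\end{equation}

\textbf{Step 2: the jumps become quadrupoles.} Call a sequence $z_h$ \emph{incident with limit $u$} if, on a fixed ball about $x_i$, it converges weakly in $L^2$ to $u$ and solves $-\Delta_hz_h=g_h$ with $g_h$ bounded in $C^1$. The functions $w$ of Lemma \ref{interior} then converge to $u$ in $C^2$ near $x_i$. In particular $u\in C^{2,1/2}$ there, and $z_h\to u$ and $g_h\to-\Delta u$ uniformly. We claim that there are real symmetric matrices $Y_e$ such that
\begin{equation}\label{quad}
j_ez_h\to\Lambda_eu:=Y_e:D^2u(x_i)
\end{equation}
for all incident sequences.

By \eqref{jump}, $j_ez_h$ is bounded. If $D^2u(x_i)=0$, then \eqref{jump} gives $\limsup|j_ez_h|\le Cr^{1/2}$ for all small $r$, so $j_ez_h\to0$. For a quadratic polynomial $q$, let $z_h^q\in I_hq+V^0$ solve $-\Delta_hz_h^q=-\Delta q$ in $\cO$. This sequence is incident with limit $q$. We may assume that $j_ez_h^q$ converges for all $e$ and $q$, and this defines $Y_e$. Subtracting from $z_h$ the function $z_h^q$ with $D^2q=D^2u(x_i)$ proves \eqref{quad}.

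The $Y_e$ span the symmetric matrices. Indeed, suppose $Y_e:D^2q=0$ for all $e$. For each fixed $l$, the oscillation of $\na z_h^q$ on $\B(x_i,lh)$ is then $o(h)$. By Lemma \ref{interior} it is at least $(l|D^2q|-C-o(1))h$, with $C$ independent of $l$. Hence $D^2q=0$.

Now let $e$ belong to $x_i$ and $e'$ to $x_{i'}$, with $i\ne i'$. For $F\in L^2$ supported in a small ball about $x_{i'}$, let $z_h\in V^0$ solve $-\Delta_hz_h=F$. This sequence is incident at $x_i$ with limit $\G F$, and $(w_e,F)=j_ez_h$. By \eqref{quad}, $w_e$ converges weakly in $L^2$ near $x_{i'}$ to $\Lambda_e\G$. Thus $w_e$ is itself incident at $x_{i'}$, and
\begin{equation}\label{far}
G_{ee'}\to(\Lambda_e\otimes\Lambda_{e'})\G.
\end{equation}

\textbf{Step 3: the parameters.} By Lemma \ref{connected}, the $i$th limit mesh has a finite set $\F_i$ of faces such that the $Y_e$, $e\in\F_i$, span and the corresponding block $G_i^\infty$ has a connected graph. By Lemma \ref{simple}, choose $c_i\in\R^{\F_i}$ such that
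\begin{itemize}
\item all entries of $c_i$ and of $G_i^\infty c_i$ are nonzero;
\item the kernel of $G_i^\infty[c_i]$ is $\R c_i$;
\item $\sum_ec_{i,e}Y_e$ is as close to $Y_i$ as we please.
\end{itemize}
Replace $Y_i$ by $\sum_ec_{i,e}Y_e$. The matrix \eqref{net} remains invertible, and $\|\T-\tau\|\le2\eta\tau_0$.

Let $\F=\bigcup\F_i$, let $G_i$ be the diagonal blocks of $G$, and define the penalty parameters by
\begin{equation}\label{gamma}
\frac1{\gamma_eh^2h_e|e|}=-\frac{(G_ic_i)_e}{c_{i,e}}+\frac{\zeta_i(\tau)}{|c_i|^2},\qquad e\in\F_i.
\end{equation}
By \eqref{near}, $\gamma_e$ tends to a finite nonzero real limit, uniformly in $\tau$.

The diagonal blocks of $\Gamma^{-1}+G$ are $G_i[c_i]+\zeta_i|c_i|^{-2}I$. The symmetric matrix $G_i[c_i]$ annihilates $c_i$, and by \eqref{near} its other eigenvalues tend to infinity in modulus. The off-diagonal blocks converge, by \eqref{far}. On the span of the vectors $c_i$, the bilinear form of $\Gamma^{-1}+G$ converges to the form with matrix \eqref{net}. Taking the Schur complement onto this span, we obtain
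\begin{equation}\label{Tlim}
T\to\sum_{i,i'}(\mathsf N^{-1})_{ii'}\,c_ic_{i'}^T\qquad\text{uniformly for }|\tau|\le\tau_0.
\end{equation}

\textbf{Step 4: the estimate.} Take any convergent sequence of values of $\tau$ and any two sequences of Galerkin pairs with $[u,z]=[u',z']=1$. Subtracting an affine function from both members of a pair changes nothing in \eqref{response}. We may therefore assume that $u\rightharpoonup u_0$ in $H^s(\cO)$ with $\|u_0\|_{H^s}\le C$, and that $u-z\rightharpoonup v_0$ in $H^1(\cO)$ with $\|v_0\|_{H^1}\le\eta$.

The function $v_0$ is harmonic, so $\|v_0\|_X\le C\eta$. The sequence $z$ is incident at every $x_i$ with limit $u_0-v_0$. The same holds for the primed quantities. By \eqref{quad} and \eqref{Tlim},
\[
t(z,z')-\tau(u,u')\to\T(u_0-v_0,u_0'-v_0')-\tau(u_0,u_0').
\]
The limit is at most $C\eta\tau_0$ in modulus, with $C=C(m)$. Since the sequences were arbitrary, \eqref{response} holds with the constant $2C$ for all small $h$ in our subsequence.

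\textbf{Step 5: $\epsilon_0>0$.} Fix $h$ and keep the parameters \eqref{gamma}. Under \eqref{eps0} the matrix $G$ changes by at most $C(h)\epsilon_0$. Since $\|T\|\le C_*$, the same is true of $T$. A Galerkin pair for $b$ becomes one for the Laplacian after $z$ is changed by an element of $V^0$ of $H^1$ norm at most $C\epsilon_0\|u-z\|_{H^1}$. Finally, $|jz|\le C(h)[u,z]$. So \eqref{response} persists, with doubled constants, when $\epsilon_0$ is small. \qed

\section{Tuned CIP-FEM and its preasymptotic error analysis}\label{s4}
\subsection{Elliptic projections}
Let $N$ be large, $\delta>0$ small with $R+4\delta<\hat R$, and $H=Nh\le\delta/10$. Put $Q=(-\frac12,\frac12)^d$ and, for $\mu\in\Z^d$, $Q_\mu=H(\mu+Q)$ and $\cO_\mu=H(\mu+\cO)$. We write $3Q_\mu$ and $5Q_\mu$ for the concentric dilates. Fix $\phi\ge0$, smooth, of integral one, and supported in a closed ball in $Q\setminus\overline\cO$. Let $\phi_\mu(x)=\phi(x/H-\mu)$ and
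\[
Sv=H^{-2-d}\sum_{Q_\mu\subset\D}(v,\phi_\mu)\phi_\mu,\qquad b(u,v)=a(u,v)+(Su,v).
\]
Apply Poincar\'e's inequality in each cell and Friedrichs' inequality in the boundary strip. For small $kH$, they show that $b$ is continuous and coercive on $H_0^1(\D)$ in the norm $\|v\|_{1,H}=\|\na v\|+H^{-1}\|v\|$. Hence $\K=(\cL+S)^{-1}$ satisfies
\begin{equation}\label{K}
H^{-2}\|\K g\|+\|\K g\|_{H^2}\ls\|g\|.
\end{equation}
From now on, constants written as $C$ or hidden in $\ls$ are independent of $N$ and $\delta$. Those written as $C_*$ may depend on them.

Define the elliptic projections $P_0u,Pu\in V_h$, without and with penalty, by
\[
b(P_0u,v)=b(u,v),\qquad b(Pu,v)+J(Pu,v)=b(u,v)\qquad\forall v\in V_h,
\]
and let
\[
\E(u,u')=b(u-Pu,u').
\]
This form is symmetric. We shall control it on the space
\[
W=\{u\in H^2(\D)\cap H^1_0(\D):\ \cL u\in\operatorname{span}\{\phi_\mu:Q_\mu\subset\D\}\},
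\]
which contains the range of $\K S$.

Penalties will be placed in the cells with index in $\I=\{\mu:H|\mu|\le R+2\delta\}$. For $u\in H^2(\D)$ let $U=\mathsf Du$, extended by zero. For $\mu\in\I$ let $p_\mu$ be the $L^2(Q_\mu)$ projection of $U$ onto polynomials of degree at most $M$, regarded as a polynomial on $\R^d$. For $\mu\notin\I$ let $p_\mu=0$. Define the seminorm
\[
\osc(u)^2=\sum_{\mu\in\Z^d}\Big(\|U-p_\mu\|^2_{Q_\mu}+\sum_{|\nu-\mu|=1}\|p_\nu-p_\mu\|_{Q_\mu}^2\Big).
\]
The stability of the projections and the Bramble--Hilbert lemma give
\begin{equation}\label{osc}
\osc(u)\ls\|u\|_{H^2(\D)},\qquad\osc(u)\ls H^{M+1}\|u\|_{H^{M+3}(\D)}+\|u\|_{H^2(\D_\delta)}.
\end{equation}

\begin{theorem}\label{proj}
For every $\varepsilon>0$ there are $N$, $\delta$ and $C_*$ such that the following holds when $kh$ and $1/k$ are small enough. There are penalty parameters with $|\gamma_e|\le C_*$ for which $P$ is well defined,
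\begin{equation}\label{rough}
\|u-Pu\|_{1,H}\le C_*H\|u\|_{H^2},\qquad|\E(u,u')|\le C_*H^2\|u\|_{H^2}\|u'\|_{H^2}
\end{equation}
for $u,u'\in H^2(\D)\cap H_0^1(\D)$, and
\begin{equation}\label{fine}
|\E(u,u')|\le\varepsilon H^2\osc(u)\osc(u')\qquad\text{for }u,u'\in W.
\end{equation}
\end{theorem}

\subsection{Choice of the penalty parameters}
This subsection proves Theorem \ref{proj}. Throughout it we measure lengths in units of $H$. The cells are then unit cubes, the mesh size is $1/N$, the wave number is $kH$, and the coefficients are $A(Hx)$ and $B(Hx)$. The parameters $\gamma_e$ are unchanged. We rescale $\mathsf D$ in the same way as $D^2$, so that \eqref{interp} is preserved. For $\mu\in\I$ we have $U=(D^2u,0)$ and $|A-I|\ls\delta$ on $5Q_\mu$. Let $\J_\mu$ be the translate of $\J$ to the center of $Q_\mu$.

We use the following fact several times.
\begin{itemize}
\item[($\star$)] Let $\Phi$ be a linear map into a Hilbert space. A linear map of $x$ that is bounded by $C\|\Phi x\|$ factors through $\Phi$, by an operator of norm at most $C$. We take this operator to vanish on the orthogonal complement of the range of $\Phi$, so that it depends linearly on the given map. The same holds for bilinear forms.
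\end{itemize}

The first lemma says that finitely many derivatives at one point almost determine a function of $W$ in the neighboring cells.

\begin{lemma}\label{observe}
Let $\theta>0$. There are $m$ and $C_\theta$ such that, if $\delta$, $kH$ and $1/k$ are small enough, then for all $u\in W$ and $\mu\in\I$,
\begin{align}
\|U\|^2_{3Q_\mu}&\le\theta^2\|U\|_{5Q_\mu}^2+C_\theta^2|\J_\mu u|^2,\label{obs}\\
\|D^2u\|_{H^{m+1}(\cO_\mu)}&\le C_\theta\|U\|_{Q_\mu}.\label{smooth}
\end{align}
\end{lemma}
\begin{proof}
Put the origin at the center of $Q_\mu$, and let $Q'$ be $Q_\mu$ or $5Q_\mu$. Write $u=p+v$ with $p$ affine and $\|v\|_{H^2(Q')}\ls\|U\|_{Q'}$. We have
\[
\cL p=-H(\operatorname{div}A)(Hx)\cdot\na p-(kH)^2B(Hx)p.
\]
Let $\tilde p$ be the affine function obtained by freezing both coefficients at $x=0$. Since $B\ne0$,
\[
(kH)^2|\na p|\ls\|\tilde p\|_{Q'},\qquad(kH)^2|p(0)|\ls\|\tilde p\|_{Q'}+H|\na p|.
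\]
It follows that $\|\cL p-\tilde p\|_{H^l(Q')}\le C_l(H+k^{-2})\|\tilde p\|_{Q'}$ for every $l$.

Now $\cL v=\sum a_\nu\phi_\nu-\cL p$ in $Q'$, and the $\phi_\nu$ supported in $Q'$ are linearly independent modulo affine functions. Hence $\|\tilde p\|_{Q'}+\sum|a_\nu|\ls\|U\|_{Q'}$. Interior regularity gives
\begin{equation}\label{intreg}
\|v\|_{H^l(Q'')}\le C_{l,Q''}\|U\|_{Q'}\qquad\text{for all $l$ and $Q''\Subset Q'$}.
\end{equation}
This proves \eqref{smooth} for any $m$.

If \eqref{obs} were false, there would be a sequence of counterexamples with $m,C_\theta\to\infty$ and $\delta,kH,1/k\to0$. Normalize them by $\|U\|_{3Q_\mu}=1$. By \eqref{intreg}, a subsequence of the functions $v$ converges in $C^\infty(5Q)$. The limit $v$ satisfies
\[
\|D^2v\|_{3Q}=1,\qquad-\Delta v=\sum a_\nu\phi_\nu-\tilde p,\qquad\partial^\kappa v(0)=0\quad(|\kappa|\ge2).
\]
It is analytic on the connected complement of the balls that support the $\phi_\nu$, so it is affine there. Then $\tilde p=0$, and the flux through each of these balls gives $a_\nu=0$. Thus $v$ is harmonic, and hence affine, in $5Q$. This is a contradiction.
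\end{proof}

For an operator $\sQ$ between spaces of vector-valued $L^2$ functions, put
\[
\|\sQ\|_*=\sup_{\mu,\nu}\,(1+|\mu-\nu|)^{2M+d+3}\,\|1_{Q_\nu}\sQ1_{Q_\mu}\|.
\]
This norm dominates the operator norm up to a constant, and $\|\sQ\sQ'\|_*\ls\|\sQ\|_*\|\sQ'\|_*$. The next lemma reduces any form with such decay to the point forms of Section \ref{s3}.

\begin{lemma}\label{reduce}
There is $m$ such that, if $\delta$, $kH$ and $1/k$ are small enough, the following holds. To each $\sQ$ one can assign, linearly in $\sQ$, bilinear forms $\Sigma_\mu$ in $\J_\mu u,\J_\mu u'$ ($\mu\in\I$) such that $\sup_\mu\|\Sigma_\mu\|\ls\|\sQ\|_*$ and
\[
\Big|(\sQ U,U')-\sum_{\mu\in\I}\Sigma_\mu(u,u')\Big|\ls\|\sQ\|_*\osc(u)\osc(u')\qquad\text{for }u,u'\in W.
\]
\end{lemma}
\begin{proof}
Fix $\mu,\nu$ and write $\langle F,F'\rangle=(\sQ1_{Q_\mu}F,1_{Q_\nu}F')$. Join $\mu=\mu_0$ to $\nu=\mu_r$ by a shortest lattice path whose shape depends only on $\nu-\mu$. Then $\langle U,U'\rangle$ is the sum of
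\begin{equation}\label{local}
\langle p_\nu,U'-p'_\nu\rangle+\langle U,p'_\mu\rangle+\sum_{i<r}\langle p_{\mu_i},p'_{\mu_{i+1}}-p'_{\mu_i}\rangle
\end{equation}
and
\begin{equation}\label{rem}
\begin{split}
&\langle U-p_\mu,U'-p'_\nu\rangle+\langle p_\mu-p_\nu,U'-p_\nu'\rangle+\langle U-p_\mu,p'_\nu-p'_\mu\rangle\\
&\qquad+\sum_{i<r}\langle p_\mu-p_{\mu_i},p'_{\mu_{i+1}}-p'_{\mu_i}\rangle.
\end{split}
\end{equation}
Moving a polynomial of degree $M$ by at most $r$ cells changes its $L^2$ norm on a cell by a factor of at most $C(1+r)^M$. Telescope the differences in \eqref{rem} along the path, and sum over $\mu$ with $\nu-\mu$ fixed. By the Cauchy--Schwarz inequality the result is at most
\[
C(1+r)^{2M+2}(1+r)^{-2M-d-3}\|\sQ\|_*\osc(u)\osc(u'),
\]
which is summable over $\nu-\mu$.

Each term of \eqref{local} has as one of its arguments a single polynomial, attached to some cell. The term vanishes unless that cell has its index in $\I$, and it involves $U$ and $U'$ only on that cell and its neighbors. Collect the terms by this cell. We obtain forms $\mathsf B_\mu$ on $L^2(3Q_\mu)$, $\mu\in\I$, with $\|\mathsf B_\mu\|\ls\|\sQ\|_*$ and
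\[
\Big|(\sQ U,U')-\sum_{\mu\in\I}\mathsf B_\mu(U,U')\Big|\ls\|\sQ\|_*\osc(u)\osc(u').
\]
None of the constants so far involves $m$.

By \eqref{obs} and ($\star$), for $u\in W$ we can write
\[
U|_{3Q_\mu}=\mathsf r_\mu\big(U|_{5Q_\mu}\big)+\mathsf s_\mu\J_\mu u,\qquad\|\mathsf r_\mu\|\le\theta,\quad\|\mathsf s_\mu\|\le C_\theta.
\]
Therefore, on $W$,
\[
\sum_\mu\mathsf B_\mu(U,U')=\sum_\mu\mathsf B_\mu(\mathsf s_\mu\J_\mu u,\mathsf s_\mu\J_\mu u')+(\sQ_1U,U'),
\]
where $(\sQ_1U,U')=\sum_\mu\big(\mathsf B_\mu(U,U')-\mathsf B_\mu(U-\mathsf r_\mu U,U'-\mathsf r_\mu U')\big)$. The operator $\sQ_1$ couples only cells at bounded distance, and $\|\sQ_1\|_*\le C\theta\|\sQ\|_*$. Fix $\theta$, and with it $m$, so that $C\theta\le\frac12$. Repeat the argument with $\sQ_1$ in place of $\sQ$, and sum the geometric series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proj}]
Take $m$ from Lemma \ref{reduce}. We choose, in this order, $\eta$ small, $\tau_0\le\eta^2$ admissible in Theorem \ref{cell}, $N\ge\max(1/h_0,1/\tau_0)$, and finally $\delta$, $kH$ and $1/k$ small. Constants written as $C$ or $\ls$ are independent of all these choices.

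The operator $S$ does not act on functions supported in $\overline{\cO_\mu}$. On $\cO_\mu$, $\mu\in\I$, the form $b$ therefore satisfies \eqref{eps0} with $\epsilon_0\ls\delta+(kH)^2$, and Theorem \ref{cell} applies. Given $\tau=(\tau_\mu)_{\mu\in\I}$ with $|\tau|:=\max|\tau_\mu|\le\tau_0$, use the parameters $\gamma_e(\tau_\mu)$ in $\cO_\mu$, and let all other parameters be zero. The symbols $V^0,j,\Gamma,G,T,t$ now denote the direct sums over $\mu\in\I$.

\textbf{Step 1: a formula for $\E$.} For $v\in V_h$ let $\cH v\in v+V^0$ be $b$-orthogonal to $V^0$. In each ball, $(0,\cH v)$ is a Galerkin pair and $\|\cH v\|_{H^1(\cO_\mu)}\ls\|v\|_{H^1(\cO_\mu)}$.

Suppose that $Pu$ solves its defining equation. Put $q=\Gamma jPu$ and $y=P_0u-Pu-\sum q_ew_e$. We have $b(P_0u-Pu,v)=q\cdot jv$ and $b(w_e,v)=j_e(v-\cH v)$. Hence $b(y,v)=q\cdot j\cH v$, and in particular $y=\cH y$. Applying $j$ to the definition of $y$ gives $q=Tj(P_0u-y)$. Thus
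\begin{gather}
b(y,v)+t(\cH y,\cH v)=t(P_0u,\cH v)\qquad\forall v\in V_h,\label{y}\\
\E(u,u')=b(u-P_0u,u'-P_0u')+t(P_0u,P_0u')-t(\cH y,P_0u').\label{Eform}
\end{gather}
By \eqref{response}, $t(\cH\cdot,\cH\cdot)$ has norm at most $C\tau_0/\eta\le C\eta$. So the form in \eqref{y} is coercive. For $u=0$ we get $y=0$, $q=0$ and $Pu=0$, which shows that $P$ is well defined.

By \eqref{interp} and an inverse inequality, $|jP_0u|\le C_*\|U\|$. Since $\|T\|\le C_*$, the same bound follows for $y$ and $q$. This proves \eqref{rough}.

\textbf{Step 2: decay.} Let $\iota v=(v,\na v)$. Then $b(v,v')=(\mathsf b\,\iota v,\iota v')$, where the bounded operator $\mathsf b$ acts cell by cell. By ($\star$), also $t(\cH v,\cH v')=(\mathsf t_0\iota v,\iota v')$, where $\mathsf t_0$ acts cell by cell and $\|\mathsf t_0\|\ls\eta$. For $F\in L^2$ define $\mathsf KF=\iota v$, where $v\in V_h$ solves
\[
((\mathsf b+\mathsf t_0)\iota v,\iota v')=(F,\iota v')\qquad\forall v'\in V_h.
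\]
Define $\mathsf K_0$ in the same way without $\mathsf t_0$. We claim that
\begin{equation}\label{decay}
\|\mathsf K\|_*+\|\mathsf K_0\|_*\ls1.
\end{equation}

This is the argument of Combes and Thomas \cite{CT}. Let $\psi$ be real with $|\na\psi|\le\vartheta\le1$. Comparing nodal values on each element gives
\[
\|e^{-l\psi(\mu)}\iota I_h(e^{l\psi}v)-\iota v\|_{Q_\mu}\ls\vartheta\|\iota v\|_{3Q_\mu},\qquad l=1,2.
\]
Test with $v'=I_h(e^{2\psi}\bar v)$. Up to an error $C\vartheta\|e^\psi\iota v\|^2$, the left-hand side equals the coercive form evaluated at $I_h(e^\psi v)$ and its conjugate. For small fixed $\vartheta$ we get $\|e^\psi\iota v\|\ls\|e^\psi F\|$. The choice $\psi=\vartheta|x-\mu|$ yields exponential decay, and hence \eqref{decay}.

By \eqref{interp} and ($\star$), $\iota(u-I_hu)=\mathsf IU$, where $\mathsf I$ acts element by element and $\|\mathsf I\|\ls1/N$. Consequently
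\[
\iota(u-P_0u)=\mathsf eU,\qquad\mathsf e=(I-\mathsf K_0\mathsf b)\mathsf I,\qquad\|\mathsf e\|_*\ls1/N.
\]

\textbf{Step 3: the remainder.} Put $\mathsf ZU=(U,\eta^{-1}\mathsf eU)$, so that $\|\mathsf Z\|_*\ls1$. For $u\in W$, $(u,P_0u)$ is a Galerkin pair in $\cO_\mu$, and \eqref{smooth} gives $[u,P_0u]\ls\|\mathsf ZU\|_{Q_\mu}$. By \eqref{response} and ($\star$), there are operators $\mathsf t_1,\mathsf t_2$, acting cell by cell, such that for $u,u'\in W$ and $v\in V_h$,
\begin{align*}
t(P_0u,P_0u')-\sum_\mu\tau_\mu(u,u')&=(\mathsf t_1\mathsf ZU,\mathsf ZU'),&\|\mathsf t_1\|&\ls\eta\tau_0,\\
t(P_0u,\cH v)&=(\mathsf t_2\mathsf ZU,\iota v),&\|\mathsf t_2\|&\ls\tau_0.
\end{align*}
Then $\iota y=\mathsf K\mathsf t_2\mathsf ZU$, and \eqref{Eform} becomes
\begin{equation}\label{EQ}
\E(u,u')=\sum_{\mu\in\I}\tau_\mu(u,u')+(\sQ(\tau)U,U'),
\end{equation}
where $\sQ(\tau)=\mathsf e^T\mathsf b\mathsf e+\mathsf Z^T(\mathsf t_1-\mathsf t_2^T\mathsf K\mathsf t_2)\mathsf Z$. This operator is holomorphic in $\tau$, and
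\[
\|\sQ(\tau)\|_*\ls N^{-2}+\eta\tau_0+\tau_0^2\ls\eta\tau_0.
\]

\textbf{Step 4: the fixed point.} Apply Lemma \ref{reduce} to $\sQ(\tau)$, and let $\Psi_\mu(\tau)$ be the symmetric part of $-\Sigma_\mu$. The map $\Psi$ is holomorphic on $|\tau|\le\tau_0$, and $|\Psi|\le C\eta\tau_0\le\tau_0/8$ for small $\eta$. By Cauchy's estimate, it is a contraction of the polydisc $|\tau|\le\tau_0/2$ with constant $\frac14$. Let $\tau$ be its fixed point. The last form in \eqref{EQ} is symmetric on $W$, so symmetrizing the estimate of Lemma \ref{reduce} gives
\[
|\E(u,u')|\le C\eta\tau_0\osc(u)\osc(u')\qquad\text{for }u,u'\in W.
\]
Take $C\eta\le\varepsilon$ and return to the original unit of length.
\end{proof}

\subsection{Preasymptotic error estimates}
\begin{theorem}\label{main}
Let $M\ge2$. There are positive constants $k_0$, $C_0$ and $C_M$ with the following property. Let $k\ge k_0$ satisfy \eqref{rho}, and let $\M_h$ be any mesh of size $h$ with
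\[
\rho\,(kh)^M\le C_0.
\]
Then there are penalty parameters $\gamma_e\in\C$ with $|\gamma_e|\le C_M$ such that, for every $f\in L^2(\D)$, the CIP-FEM \eqref{cip} has a unique solution, and
\begin{align}
\en{\hat u-u_h}&\le C_M\big(kh+\rho(kh)^M\big)\,\frac\rho k\,\|f\|,\label{H1}\\
k\|\hat u-u_h\|&\le C_M\big((kh)^2+\rho(kh)^M\big)\,\frac\rho k\,\|f\|.\label{L2}
\end{align}
\end{theorem}
\begin{proof}
Use the parameters of Theorem \ref{proj}, with $\varepsilon$ to be fixed below. Since $\rho\ge1$, a small $C_0$ makes $kh$ as small as needed. By Lemma \ref{split} and \eqref{osc},
\begin{equation}\label{Xi}
\osc(\cR g)\le\Xi\|g\|,\qquad\Xi:=C_*\big(1+\rho(kH)^{M+1}\big).
\end{equation}

Let $u_h$ be any solution of \eqref{cip}, and put $u^*=\K(f+Su_h)$. Then $u_h=Pu^*$, $u^*-\K f\in W$, and
\[
\cL u^*=f-\varphi,\qquad\varphi:=S(u^*-Pu^*).
\]
For any $g\in L^2(\D)$ we have $(\varphi,g)=(u^*-Pu^*,Sg)=\E(u^*,\K Sg)$. Apply \eqref{fine} to $u^*-\K f$ and \eqref{rough} to $\K f$. This gives
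\begin{equation}\label{phi}
|(\varphi,g)|\ls H^2\,\Theta\,\|\K Sg\|_{H^2},\qquad\Theta:=\varepsilon\osc(u^*)+C_*\|f\|.
\end{equation}

We use \eqref{phi} twice. For general $g$, \eqref{K} gives $\|\K Sg\|_{H^2}\ls H^{-2}\|g\|$. For $g=\cR_+\psi$, the identity $\K Sg=g-\K\cL g$, together with \eqref{reg} and \eqref{K}, gives $\|\K Sg\|_{H^2}\ls\|\psi\|$. Since $\cR_+$ is symmetric, we conclude that
\begin{equation}\label{phi2}
\|\varphi\|\ls\Theta,\qquad\|\cR_+\varphi\|\ls H^2\Theta.
\end{equation}
By \eqref{res},
\begin{equation}\label{diff}
\hat u-u^*=\cR\varphi=\cR_+\varphi+\lambda k^2\cR\cR_+\varphi.
\end{equation}
Combining \eqref{osc}, \eqref{Xi}, \eqref{phi2} and \eqref{diff}, we obtain
\[
\osc(u^*)\le\Xi\|f\|+C\big(1+\Xi(kH)^2\big)\Theta,
\]
with $C$ independent of $\varepsilon$. Fix $\varepsilon=1/(4C)$, and then take $C_0$ so small that $\Xi(kH)^2\le1$. It follows that
\[
\Theta\le C_*\Xi\|f\|.
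\]
If $f=0$, then $\varphi=0$, $u^*=0$ and $u_h=0$. So \eqref{cip} is uniquely solvable.

From \eqref{reg}, \eqref{phi2} and \eqref{diff}, with interpolation for $\na\cR_+\varphi$,
\begin{gather*}
\|\hat u-u^*\|\ls\rho H^2\Theta,\qquad\|\na(\hat u-u^*)\|\ls(H+\rho kH^2)\Theta,\\
\|u^*\|_{H^2}\ls\rho\|f\|+\big(1+\rho(kH)^2\big)\Theta\le C_*\rho\|f\|.
\end{gather*}
Finally, \eqref{rough} gives $\|u^*-u_h\|_{1,H}\le C_*H\rho\|f\|$. As $H=Nh$ and $\Xi\le C_*\rho$, the triangle inequality yields \eqref{H1} and \eqref{L2}.
\end{proof}

For $\rho\ls k$, \eqref{H1} is the estimate \eqref{new}. Using the theorem with $M+1$ in place of $M$, we obtain the following.

\begin{corollary}
Let the medium be nontrapping and $M\ge2$. If $k$ is large and $k(kh)^M$ is small, then every mesh of size $h$ admits uniformly bounded penalty parameters for which
\[
\en{u_h}\le C_M\|f\|,\qquad\en{\hat u-u_h}\le C_M\,kh\,\|f\|.
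\]
In particular, $O(k^{d+d/M})$ unknowns suffice for an error bound of the same order as that of the interpolant.
\end{corollary}

\begin{remark}
(i) The penalty vanishes on most faces. The number of penalized faces in a cell is bounded independently of $N$, so their proportion can be made as small as desired. By \eqref{gamma}, the same is true of the imaginary parts of the parameters. We do not impose the sign condition $\Im\gamma_e\le0$ of \cite{LW}, and $b+J$ need not be coercive.

(ii) The parameters are determined by coercive problems whose solution operators decay exponentially on the scale $H$, and by an iteration whose rate is independent of $k$ and $h$. No Helmholtz problem has to be solved to find them.

(iii) The clusters are close to resonance, so the constants produced by the proof are large and the parameters must be computed accurately. We have not tested the construction numerically. Nor does the theorem give a bound under the sole condition that $kh$ is small, since its constants depend on $M$.

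(iv) Unlike \cite{LW}, we take the PML profile to be smooth. Smoothness of the coefficients and quasi-uniformity of the mesh are used throughout, and obstacles are not covered.
\end{remark}

\end{document}
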